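\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in,a4paper]{geometry}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{Completeness of generating symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article the determining equation for generating symmetries is solved without an ansatz. The characteristic may be any analytic function of the solution, of eigenfunctions at any finite number of spectral values, and of their derivatives of any order. We prove, under explicit conditions, that a Lax pair of order $n$ gives exactly $n^2$ essential generating symmetries. Every other one is a linear combination of these, their derivatives in the spectral parameter, and a local symmetry. The conditions are verified for the KdV, Camassa--Holm, mKdV, sine-Gordon, Boussinesq, associated Degasperis--Procesi and associated Novikov equations, and for Gelfand--Dickey equations with Lax operators of every order.
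\end{abstract}

\section{Introduction}
Integrable equations have infinite hierarchies of local symmetries \cite{Olver}, and further symmetries appear once nonlocal variables are admitted \cite{KV,GH}. Two classical families are the squared eigenfunction symmetries and the additional, or Virasoro, symmetries \cite{Dickey,OS,GO,Dickey95}. A general construction of nonlocal symmetries from a zero curvature representation is described in \cite{IM}.

Rasin and Schiff \cite{RSG} organized such hierarchies by means of generating symmetries (GSs), whose characteristics involve eigenfunctions of the Lax pair. They showed that four GSs account for all known symmetries of KdV \cite{RS4}, and later studied GSs of third order hyperbolic equations \cite{RSh}. The work closest to ours is that of Rasin \cite{R}. Using computer algebra and some guessing, he found four essential GSs for each of four equations with a second order Lax pair, and nine for each of three equations with a third order Lax pair. He suggested that the lists of four are complete, and asked how the number of GSs is related to the order of the Lax pair.

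A computation of this kind cannot settle either question: a) the arguments of the characteristic are fixed in advance; b) only one spectral value is used; c) each equation is handled separately. For five of the seven equations in \cite{R}, even a modest enlargement of the ansatz was out of reach. Uniqueness results for nonlocal symmetries exist in other settings, for example for polynomial symmetries of the Gibbons--Tsarev equation \cite{BBKM}, but we know of none for GSs.

In this article we answer both questions. We show that GSs, taken modulo local symmetries, correspond bijectively to derivations of the Lie algebra which acts by changing the basis of eigenfunctions. Inner derivations give $n^2-1$ squared eigenfunction symmetries, and outer derivations give one more GS. The symmetries themselves belong to the known families above. The new result is that there are no others. The proof borrows two tools: formal Noether operators from the symmetry approach to integrability \cite{MSY}, and the analysis of the nonlocal part of a weakly nonlocal operator or of its Lie derivative \cite{MN,Serg}.

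The paper is organized as follows. Section 2 contains the classification theorem. Sections 3 and 4 apply it to equations with second and third order Lax pairs, and Section 5 to Lax pairs of arbitrary order. Section 6 lists open questions. Three technical lemmas are proved in the Appendix.

\section{The classification method}
\subsection{Statement of the results}
Let $F=0$ be an evolution system for $r$ functions $u(x,t)$, or a single PDE ($r=1$) with nonvanishing symbol. Write $D=D_x$. We write $E(f)$ for an operator applied to a function, and use juxtaposition for composition. Suppose that the linearisation of $F=0$ is
\begin{equation}
P(\eta_t)=Q(\eta),\label{lin}
\end{equation}
where $P$ is a scalar and $Q$ is a matrix differential operator in $D$. We take the Lax pair in matrix form:
\begin{equation}
\Psi_x=U\Psi,\qquad \Psi_t=V\Psi,\qquad U,V\in\fsl_n,\qquad\det\Psi=1.\label{lax}
\end{equation}
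We assume that $U$ is a function of $\lambda$ and $q=M(u)$, where $M$ is a diagonal matrix of nonzero constant coefficient operators in $D$.

Fix distinct spectral values $\lambda_1,\dots,\lambda_s$ and integers $d_1,\dots,d_s\ge0$. Let $\cL$ be the field of germs, at a regular point, of meromorphic functions of finitely many coordinates on the infinitely prolonged equation. These are the functions of $x,t,u$ and derivatives of $u$, and we call them \emph{local}. Let $\cF$ be the field of germs which may also depend on $\partial_\lambda^j\Psi(\lambda_i)$ for $j\le d_i$. Derivatives of $\Psi$ in $x$ and $t$ are covered by (\ref{lax}).

\begin{defi}
A \textbf{generating symmetry} is a solution $\eta\in\cF^r$ of (\ref{lin}).
\end{defi}

This is the definition of \cite{R}, with local symmetries included and the ansatz removed. In the language of \cite{KV}, we work in the covering defined by the Lax pair.

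We use formal Laurent series in $D^{-1}$. For such a series $Z$, we denote by $Z^*$ the adjoint, by $Z_+$ the differential part, by $Z_-$ the remainder, and by $Z_t$ the result of applying $D_t$ to the coefficients. For differential operators $E_1,E_2$ and columns $f,g$,
\begin{equation}
(E_1fD^{-1}g^\top E_2)_-=E_1(f)\,D^{-1}E_2^*(g)^\top.\label{tail}
\end{equation}
Put $K=MP^{-1}QM^{-1}$. A \emph{formal Noether operator} is an $r\times r$ series $N$ over $\cF$ with
\begin{equation}
N_t=KN+NK^*.\label{noe}
\end{equation}
The pair $(\Pi,\eps)$ will stand either for $(\Psi a\Psi^{-1},0)$, with constant $a\in\fsl_n$, or for $(\Psi_\lambda\Psi^{-1},1)$. In both cases
\begin{equation}
\Pi_x=[U,\Pi]+\eps U_\lambda,\qquad \Pi_t=[V,\Pi]+\eps V_\lambda.\label{Pi}
\end{equation}
Call an operator \emph{tame} if it is a product of nonzero scalar differential operators with local coefficients, each of order less than $n$. The diagonal entries of $M$ are tame, and so are adjoints of tame operators. Our conditions are the following.
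\begin{enumerate}
\item[(H1)] If $h\in\cF$ and $D(h)=0$, then $h$ is local.
\item[(H2)] $P$ is tame.
\item[(H3)] Equation (\ref{noe}) has a solution $J$ which is a skew-adjoint differential operator with local coefficients. At each $\lambda_i$ there is an $a\in\fsl_n$ such that $J$ does not annihilate the column with entries $\tr(\Psi a\Psi^{-1}\,\partial U/\partial q_j)$.
\item[(H4)] For some fixed diagonal matrix $\Delta$ of powers of $D$, the leading coefficient of $\Delta N\Delta^*$ is local for every nonzero formal Noether operator $N$.
\item[(H5)] There are a column $S$ of traceless matrices and a column $\kappa$, both local and analytic in $\lambda$ near each $\lambda_i$, such that $S(\lambda_i)\neq0$ and $\tr(S\Pi)+\eps\kappa$ solves (\ref{lin}).
\end{enumerate}
Condition (H5) supplies $n^2$ GSs, which we call \emph{essential}:
\[
\sigma(a,\lambda)=\tr(S\Psi a\Psi^{-1})\quad(a\text{ in a basis of }\fsl_n),\qquad
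\tau(\lambda)=\tr(S\Psi_\lambda\Psi^{-1})+\kappa.
\]

\begin{thm}\label{main}
Under (H1)--(H5), every GS has a unique representation
\begin{equation}
\eta=\eta_0+\sum_{i=1}^s\left(\sum_{j=0}^{d_i}\partial_\lambda^j\sigma(a_{ij},\lambda_i)+\sum_{j=0}^{d_i-1}c_{ij}\,\partial_\lambda^j\tau(\lambda_i)\right),\label{answer}
\end{equation}
where $\eta_0$ is a local symmetry, $a_{ij}\in\fsl_n$ and $c_{ij}\in\mathbb C$. In particular, the space of GSs modulo local symmetries has dimension $\sum_i\big(n^2(d_i+1)-1\big)$.
\end{thm}

\begin{thm}\label{list}
Conditions (H1)--(H5) hold, for all $s$ and all $d_i$, in the following cases:
\begin{enumerate}
\item KdV, Boussinesq, and all Gelfand--Dickey equations $L_t=[(L^{k/n})_+,L]$ with coprime $n,k\ge2$, together with their potential forms, for any distinct $\lambda_i$;
\item Camassa--Holm and its potential form, for distinct nonzero $\lambda_i$;
\item mKdV, sine-Gordon, associated Degasperis--Procesi and associated Novikov, when the $\lambda_i^2$ are distinct and nonzero.
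\end{enumerate}
\end{thm}

Theorem \ref{list} is proved in Sections 3--5.

\subsection{Preliminary lemmas}
Assume (H1)--(H5), and put
\[
p=\prod_i(\lambda-\lambda_i)^{d_i+1},\qquad A=\mathbb C[\lambda]/(p),\qquad \fa=\fsl_n\otimes A.
\]
The Taylor polynomials of $\Psi$ at the $\lambda_i$ form one element of $SL_n(A)$, again denoted by $\Psi$. We have $\fa=[\fa,\fa]$, and $\fa$ carries the nondegenerate invariant form
\[
\langle a,b\rangle=\sum_i\Res_{\lambda_i}\frac{\tr(ab)}{p}\,d\lambda .
\]
Let $a_\alpha$ and $a^\alpha$ be dual bases. For $a\in\fa$, let $R_a$ be the vector field which annihilates $\cL$ and satisfies $R_a\Psi=\Psi a$. The $R_a$ commute with $D$ and $D_t$, and $[R_a,R_b]=R_{[a,b]}$. A function is local exactly when all the $R_a$ annihilate it. Let $C$ be the kernel of $D$ in $\cF$. By (H1), the $R_a$ are $C$-linear.

\begin{lem}\label{tame}
(a) If $T$ is tame, $h\in\cF$ and $T(h)$ is local, then $h$ is local.

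(b) Let $Z_1,\dots,Z_m$ lie in the ring generated by $\cL[D]$ and the inverses of tame operators. Then there is a tame $T$ such that all $Z_jT$ are differential operators.
\end{lem}
\begin{proof}
(a) It suffices to treat one factor $T$ of order less than $n$. Its kernel in $\cF$ is an $\fa$-module of dimension less than $n$ over $C$. Hence $\fsl_n\otimes1$ acts trivially on it, and so does the ideal generated by $\fsl_n\otimes1$, which is $\fa$. Since $R_bh\in\ker T$, we get $R_aR_bh=0$. Thus $R_{[a,b]}h=0$ for all $a,b$, and $h$ is local.

(b) Consider the series $Z$ such that for every $E\in\cL[D]$ there is a tame $T$ with $ZET\in\cL[D]$. They form a ring, because the required factors $T$ can be chosen one after another. Let $T_0$ have order $d<n$. The right $\cL$-space $\cL[D]/T_0\cL[D]$ has dimension $d$, so the classes of $E,ED,\dots,ED^d$ are dependent. This gives $T\neq0$ of order at most $d$ with $ET\in T_0\cL[D]$. So the ring contains $T_0^{-1}$, and hence all the $Z_j$. Now treat $Z_1,\dots,Z_m$ successively.
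\end{proof}

For $b\in\fa$ define the columns
\[
\sigma_b=\langle S,\Psi b\Psi^{-1}\rangle,\qquad \gamma_b=\big(\langle\partial U/\partial q_j,\Psi b\Psi^{-1}\rangle\big)_j .
\]

\begin{lem}\label{indep}
Let $b\mapsto\varphi_b\in\cF^r$ be $C$-linear on $C\otimes\fa$, with $R_a\varphi_b=\varphi_{[a,b]}$. Suppose that it is nonzero on each ideal $\fsl_n\otimes\frac{p}{\lambda-\lambda_i}$. Then $\varphi_b$ is local only for $b=0$. This applies to $\sigma_b$, $\gamma_b$ and $J(\gamma_b)$.
\end{lem}
\begin{proof}
The kernel is an ideal, so it equals $\fsl_n\otimes I$ for an ideal $I$ of $C[\lambda]/(p)$. A nonzero $I$ contains some $p/(\lambda-\lambda_i)$, so the kernel is zero. If $\varphi_b$ is local, then $[a,b]=0$ for all $a$, and so $b=0$. For $b=ap/(\lambda-\lambda_i)$ the pairing reduces to evaluation at $\lambda_i$. The last claim therefore follows from (H3) and (H5).
\end{proof}

\begin{lem}\label{rigid}
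Every formal Noether operator has local coefficients.
\end{lem}
\begin{proof}
Since $K$ has local coefficients, $R_a$ acts coefficientwise on solutions of (\ref{noe}). By (H4) it lowers the order of $\Delta N\Delta^*$. Since $\fa=[\fa,\fa]$, for every $m$ the field $R_a$ is a sum of products of $m$ such fields. So it lowers the order by arbitrarily much, and $R_aN=0$.
\end{proof}

Next we define the formal linearisation $h'$ of $h\in\cF$ with respect to $q$. It is a row of $r$ series. Put $\nabla Z=Z_t+ZK$, and note that $\nabla$ commutes with left multiplication by $D$. Define $h'$ by the chain rule from
\[
x'=t'=0,\qquad (D^iD_t^ju)'=D^i\nabla^jM^{-1},\qquad \Psi'=\Psi\Theta,\quad \Theta=\sum_\alpha a_\alpha D^{-1}\gamma_{a^\alpha}^\top .
\]
Thus, if $h$ depends on $\Psi$ and on local coordinates $z_k$, then
\begin{equation}
h'=\sum_k\frac{\partial h}{\partial z_k}z_k'+\sum_\alpha(R_{a_\alpha}h)D^{-1}\gamma_{a^\alpha}^\top.\label{chain}
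\end{equation}

\begin{lem}\label{lie}
The map $h\mapsto h'$ is well defined, and $(h_x)'=Dh'$, $(h_t)'=\nabla h'$. Let $\eta$ be a GS, let $X:\cL\to\cF$ be its prolonged vector field, and put $\zeta=M(\eta)$. Then
\begin{equation}
N=X(J)-\zeta'J-J\zeta'^*\label{N}
\end{equation}
is a formal Noether operator.
\end{lem}
\begin{proof}
The two rules hold for derivatives of $u$ by construction. Since $F'=PM^{-1}K-QM^{-1}=0$, the map vanishes on all differential consequences of $F=0$, so it is well defined.

The definition of $\Theta$ says that $D\Theta=\Psi^{-1}U'\Psi$, where the conjugation acts on the values of the operator $U'$. This is the first rule for $\Psi$. Linearising $U_t-V_x+[U,V]=0$ gives
\[
\nabla(\Psi^{-1}U'\Psi)=\Psi^{-1}\big((U_t)'+[U',V]\big)\Psi=\Psi^{-1}\big((V_x)'+[V',U]\big)\Psi=D\,\Psi^{-1}V'\Psi .
\]
As $D$ is invertible, $\nabla\Theta=\Psi^{-1}V'\Psi$. This is the second rule for $\Psi$.

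Now linearise (\ref{lin}). By the symmetry of the second derivatives of $F$, the terms coming from the coefficients of $P$ and $Q$ add up to
\[
X(P)\nabla u'-X(Q)u'=-P\,X(P^{-1}Q)M^{-1}.
\]
Hence $\nabla\eta'=P^{-1}Q\eta'+X(P^{-1}Q)M^{-1}$. Multiplying by $M$ we obtain
\[
(\zeta')_t=[K,\zeta']+X(K).
\]
Applying $X$ to (\ref{noe}) for $J$ gives
\[
X(J)_t=KX(J)+X(J)K^*+X(K)J+JX(K)^*.
\]
When (\ref{N}) is differentiated in $t$, the terms with $X(K)$ cancel, and the rest is $KN+NK^*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: an invariant tensor.} Let $\eta$ be a GS, with $\zeta$ and $N$ as in Lemma \ref{lie}. By (H2), the entries of each $z_k'J$ lie in the ring of Lemma \ref{tame}(b), since that ring is stable under $D_t$. Choose a tame $T$ such that $z_k'JT$ is differential for all the $z_k$ occurring in $\zeta$ or in some $M(\sigma_b)$, $b\in\fa$. Put
\[
h=T^*(\zeta),\qquad w_b=T^*J(\gamma_b),\qquad \cW=\{w_b: b\in C\otimes\fa\}.
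\]
By Lemmas \ref{tame}(a) and \ref{indep}, the $w_{a^\alpha}$ are a basis of $\cW$ over $C$. From (\ref{tail}), (\ref{chain}) and $J^*=-J$ we get
\[
(T^*NT)_-=\sum_\alpha\Big((R_{a_\alpha}h)D^{-1}w_{a^\alpha}^\top+w_{a^\alpha}D^{-1}(R_{a_\alpha}h)^\top\Big).
\]
The left side has local coefficients by Lemma \ref{rigid}. The map
\[
f\otimes g\mapsto fD^{-1}g^\top=\sum_{j\ge0}(-1)^jf\,D^j(g)^\top D^{-j-1}
\]
commutes with the action of $\fa$. It is injective on $\cF^r\otimes_C\cF^r$, because functions which are independent over $C$ have a nonzero Wronskian. Therefore the tensor
\begin{equation}
\sum_\alpha\big(R_{a_\alpha}h\otimes w_{a^\alpha}+w_{a^\alpha}\otimes R_{a_\alpha}h\big)\label{tensor}
\end{equation}
is $\fa$-invariant.

\emph{Step 2: $R_ah\in\cW$.} Reduce the first factor of (\ref{tensor}) modulo the submodule $\cW$. Only $\sum_\alpha R_{a_\alpha}h\otimes w_{a^\alpha}$ survives. Apply $R_b$ and use the invariance of $\sum_\alpha a_\alpha\otimes a^\alpha$. This gives
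\[
R_bR_ah\equiv R_{[b,a]}h\pmod{\cW}\qquad\text{for all }a,b\in\fa .
\]
Interchanging $a$ and $b$ and subtracting, we find $R_{[b,a]}h\equiv2R_{[b,a]}h$. As $\fa=[\fa,\fa]$, it follows that $R_ah\in\cW$ for all $a$.

\emph{Step 3: $\eta$ defines a derivation.} Step 2 applies also to the GSs $\sigma_b$. It shows that $T^*M(\sigma_{[a,b]})\in\cW$, so $b\mapsto T^*M(\sigma_b)$ maps $C\otimes\fa$ into $\cW$. This map is injective by Lemmas \ref{tame}(a) and \ref{indep}, and hence bijective. Using Lemma \ref{tame}(a) again, we obtain
\[
R_a\eta=\sigma_{\delta(a)}+\ell(a),\qquad\delta(a)\in C\otimes\fa,\quad\ell(a)\text{ local},
\]
with $\delta$ and $\ell$ linear in $a$. Then
\[
R_{[a,b]}\eta=R_aR_b\eta-R_bR_a\eta=\sigma_{[\delta(a),b]+[a,\delta(b)]}.
\]
By Lemma \ref{indep}, $\delta([a,b])=[\delta(a),b]+[a,\delta(b)]$ and $\ell=0$.

Now $R_a\eta=\sigma_{\delta(a)}$ solves (\ref{lin}), and so does each $\sigma_b$ with $b\in\fa$. Hence $P(\sigma_{D_t\delta(a)})=0$, and the same two lemmas give $D_t\delta(a)=0$. The components of $\delta(a)$ are thus local functions annihilated by $D$ and $D_t$.

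Such a function $c$ is constant. For an evolution system, $D(c)=0$ already forces $c=c(t)$. For a single equation, the top order symbol of $c$ becomes divisible by the symbol of $F$ when multiplied by either of its two variables. So it is itself divisible, the order of $c$ can be lowered, and finally $c=c(x,t)$. We conclude that $\delta$ is a derivation of the complex Lie algebra $\fa$.

\emph{Step 4: all derivations are realised.} The derivations of $\fa$ are well known (cf.\ \cite{BM}), and we recall the argument. By Whitehead's lemma, after subtracting a unique inner derivation, $\delta$ vanishes on $\fsl_n\otimes1$. It then commutes with $\ad\fsl_n$, so by Schur's lemma it equals $1\otimes v$. The Leibniz rule makes $v$ a derivation of $A$. Thus $v=\nu(\lambda)\partial_\lambda$, where $\nu\in A$ vanishes at all $\lambda_i$, and
\[
\delta(a)=[a,b]+\nu a_\lambda
\]
with unique $b$ and $\nu$.

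Put $\tau_\nu=\sum_i\Res_{\lambda_i}\nu\tau\,d\lambda/p$. Since $R_a(\nu\Psi_\lambda\Psi^{-1})=\Psi\nu a_\lambda\Psi^{-1}$, we have $R_a\tau_\nu=\sigma_{\nu a_\lambda}$. So $\eta-\sigma_b-\tau_\nu$ is local for exactly one pair $(b,\nu)$. The principal parts of $b/p$ and $\nu/p$ at $\lambda_i$ are arbitrary, of orders at most $d_i+1$ and $d_i$ respectively. Evaluating the residues gives (\ref{answer}). \qed

\subsection{Checking the conditions}
The next three lemmas reduce (H1) and (H4) to short computations. They are proved in the Appendix.

\begin{lem}\label{hol}
Let $\cD$ be a combination of $D$ and $D_t$ with local coefficients. Suppose that the prolonged equation has coordinates $c,\cD c,\cD^2c,\dots$ and $z_1,z_2,\dots$, where $c$ is a finite list, and that
\[
\cD z_j=Z_j(c,z),\qquad\cD\Psi=W(c,\lambda)\Psi .
\]
Treating $c$ as a constant parameter, assume that:
\begin{enumerate}
\item[(a)] the matrices $W(c,\lambda)$ generate $\fa$;
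\item[(b)] for arbitrarily large $m$, the fields $\sum_{j\le m}Z_j\partial_{z_j}$ involve only $z_1,\dots,z_m$, and they generate a Lie algebra with a solvable ideal of codimension less than $n^2-1$.
\end{enumerate}
Then every $h\in\cF$ with $\cD h=0$ is local. Condition (b) holds if the system is \emph{triangular}, that is, if each $Z_j$ is affine in $z_j$ with coefficients depending on $c,z_1,\dots,z_{j-1}$.
\end{lem}

\begin{lem}\label{gen}
A subalgebra of $\fa$ equals $\fa$ if its values at each $\lambda_i$ fill $\fsl_n$ and the traces $\tr(ab)$ of pairs of its elements generate the unital algebra $A$.
\end{lem}

\begin{lem}\label{lead}
(a) Let $\Delta K\Delta^{-1}=K_0D^k+(\text{order}\le k-2)$, where $k\ge2$ and $K_0$ is constant, invertible and diagonalisable. Then (H1) implies (H4).

(b) If $K$ has negative order and the kernel of $D_t$ in $\cF$ is local, then (H4) holds.
\end{lem}

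\noindent{\bf Notes:}
\begin{enumerate}
\item The algebra $A$ is generated by $\lambda$. It is generated by $\lambda^{-1}$ in case 2 of Theorem \ref{list}, and by either of $\lambda^{\pm2}$ in case 3.
\item Let $r=1$ and $\partial U/\partial q\ne0$ at each $\lambda_i$, and assume (H1). Then Lemma \ref{indep} applies to $\gamma_b$. So the second part of (H3) is automatic if $J$ is tame, by Lemma \ref{tame}(a), or if $J\ne0$ has order less than $n^2-1$.
\item For skew-adjoint $J$, equation (\ref{noe}) reads $J_t=KJ-(KJ)^*$.
\end{enumerate}

\section{Equations with a second order Lax pair}
Let $e_{ij}$ be the matrix units, and put $H=e_{11}-e_{22}$, $E=e_{12}+e_{21}$, $G=e_{12}-e_{21}$. In this section $P$ is $1$, $1-D^2$ or $D$, so (H2) holds. The Lax pairs and essential GSs in Sections 3 and 4 are those of \cite{R}, rewritten in matrix form.

For a scalar Lax pair $\psi_{xx}=\rho\psi$, $\psi_t=g\psi_x-\frac12g_x\psi$ we have $U=e_{12}+\rho e_{21}$. By (\ref{Pi}), $\pi=\Pi_{12}$ satisfies
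\begin{equation}
\pi_{xxx}=4\rho\pi_x+2\rho_x\pi-2\eps\rho_\lambda,\qquad \pi_t=g\pi_x-g_x\pi+\eps g_\lambda.\label{pi}
\end{equation}

\subsection{The KdV equation}
The potential KdV equation is $u_t=\frac32u_x^2+\frac14u_{xxx}$, and $q=u_x$ solves KdV. Here $\rho=\lambda-2q$ and $g=\lambda+q$.

Apply Lemma \ref{hol} with $\cD=D$, $c=q$ and $z=(x,t,u)$, omitting $u$ for KdV itself. The matrices $e_{21}$ and $e_{12}+\lambda e_{21}$ generate $\fa$ by Lemma \ref{gen}, so (H1) holds. We have $K=\frac14D^3+3Dq$, and $KD$ is self-adjoint. This gives (H3) with $J=D$, and Lemma \ref{lead}(a) gives (H4). By (\ref{pi}), $\pi_t-3q\pi_x-\frac14\pi_{xxx}=\frac32\eps$. So (H5) holds with
\[
\eta=\Pi_{12}-\tfrac32\eps t,
\]
and with its $x$-derivative for KdV.

\noindent{\bf Note:} For $s=1$ and $d_1=1$, Theorem \ref{main} gives dimension seven. These are the seven nonlocal characteristics computed in \cite[Section 3.1]{R}.

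\subsection{The Camassa--Holm equation}
The equation is $m_t+um_x+2u_xm=0$ with $q=m=u-u_{xx}$. Its potential $v$ satisfies $v_x=u$ and $v_t=u_{tx}+uu_{xx}+\frac12u_x^2-\frac32u^2$. Here $\rho=\frac14-\frac m{2\lambda}$ and $g=-\lambda-u$.

Put $\cD_0=D_t+uD$, so that $D\cD_0=(\cD_0+u_x)D$. As coordinates we take
\[
x,\quad t,\quad v-u_x,\quad z_j^\pm=\cD_0^j(u\pm u_x),\quad m_j=D^j(m)\qquad(j\ge0),
\]
omitting $v-u_x$ when there is no potential.

For $\cD=D$ take $c=m$. We have $D(v-u_x)=m$ and $D(z_j^\pm)=\pm(\cD_0+u_x)^j(z_0^\pm-m)$. Since $\cD_0m=-2u_xm$, this system is triangular. The matrices $e_{12}+\frac14e_{21}$ and $\lambda^{-1}e_{21}$ generate $\fa$ by Lemma \ref{gen}. So (H1) holds.

For $\cD=\cD_0$ take $c=(u,u_x)$. We have $\cD_0(v-u_x)=\frac12(u_x^2-u^2)$. By induction, $\cD_0m_j+(j+2)u_xm_j$ depends only on $c,m_0,\dots,m_{j-1}$. So this system is also triangular. Its matrix is
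\[
W=\tfrac12u_xH+\tfrac12ue_{21}-\lambda(e_{12}+\tfrac14e_{21}),
\]
and Lemma \ref{gen} applies. Hence the kernel of $\cD_0$ is local.

Now $K=-uD-2u_x-(m_x+2mD)(1-D^2)^{-1}$. For $N=N_0D^j+\cdots$, the coefficient of $D^j$ in (\ref{noe}) gives $\cD_0N_0=(j-3)u_xN_0$. So $\cD_0$ annihilates $N_0^2m^{j-3}$, and $N_0$ is local. This is (H4). For $J=D-D^3$ the operator $KJ=D^2uD^2-D(2u+m)D$ is self-adjoint, which gives (H3).

By (\ref{pi}), substitution of $\pi$ in the linearised potential equation gives
\[
\pi_t-\pi_{txx}+(3u-u_{xx})\pi_x-u_x\pi_{xx}-u\pi_{xxx}=-\eps(1+m/\lambda).
\]
So (H5) holds with
\[
\eta=\Pi_{12}+\eps t(1+u/\lambda),
\]
and with its $x$-derivative for the Camassa--Holm equation itself.

\subsection{The modified KdV equation}
For $u_t=6u^2u_x-u_{xxx}$ we have $q=u$ and
\[
U=-\lambda H+uE,\qquad V=(4\lambda^3-2\lambda u^2)H+(2u^3-u_{xx}-4\lambda^2u)E+2\lambda u_xG .
\]
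The matrices $\lambda H$ and $E$ generate $\fa$ by Lemma \ref{gen}. So Lemma \ref{hol} with $c=u$, $z=(x,t)$ gives (H1). Since $K=-D^3+6Du^2$, (H3) holds with $J=D$, and Lemma \ref{lead}(a) gives (H4).

Write $\Pi=\alpha H+\beta E+\pi G$. From (\ref{Pi}),
\begin{gather*}
\alpha_x=-2u\pi-\eps,\qquad\beta_x=-2\lambda\pi,\qquad\pi_x=-2\lambda\beta-2u\alpha,\\
\pi_t=(8\lambda^3-4\lambda u^2)\beta-(4u^3-2u_{xx}-8\lambda^2u)\alpha+2\eps u_x .
\end{gather*}
Hence $\pi_t+\pi_{xxx}-6(u^2\pi)_x=6\eps u_x$, and (H5) holds with
\[
\eta=\Pi_{12}-\Pi_{21}-12\eps tu_x .
\]

\subsection{The sine-Gordon equation}
For $u_{xt}=\sin u$ we have $q=u_x$ and
\[
U=\lambda H-\tfrac12qG,\qquad V=\frac1{4\lambda}(H\cos u+E\sin u).
\]
For $\cD=D$ take $c=u_x$ and $z=(x,t,u,u_t,u_{tt},\dots)$. For $\cD=D_t$ take $c=u$ and $z=(x,t,u_x,u_{xx},\dots)$. Both systems are triangular. By Lemma \ref{gen}, each of the pairs $\lambda H,G$ and $\lambda^{-1}H,\lambda^{-1}E$ generates $\fa$. So the kernels of $D$ and $D_t$ are local. Since $K=(\cos u)D^{-1}$, Lemma \ref{lead}(b) gives (H4), and (H3) holds with $J=D$.

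With $\Pi=\alpha H+\beta E+\pi G$ we have
\[
\pi_x=2\lambda\beta,\qquad\beta_t=\frac{\pi\cos u}{2\lambda}-\frac{\eps\sin u}{4\lambda^2}.
\]
So (H5) holds with
\[
\eta=\Pi_{12}-\Pi_{21}+\eps tu_t/\lambda .
\]

\section{Equations with a third order Lax pair}
\subsection{The Boussinesq equation}
The system
\[
u_t=(-2v-u_x)_x,\qquad v_t=(v_x+\tfrac23u_{xx}-u^2)_x
\]
is the Gelfand--Dickey equation with $L=D^3-3uD+3v$ and $k=2$. The scalar potential equation $f_{tt}=-\frac13f_{xxxx}+4f_xf_{xx}$ is equivalent to its potential form, with $f_x=u$ and $f_t=-2v-f_{xx}$. Both are covered by Section 5. The nine essential GSs for $f$ are given by $\eta=\Pi_{13}$.

\subsection{The associated Degasperis--Procesi equation}
This equation and the associated Novikov equation are
\[
y_{xx}=\mu y_x^2/y+3qy-3,\qquad q=f_x,\quad y=f_t,
\]
with $\mu=\frac34$ and $\mu=0$ respectively. We begin with what they have in common. Here
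\[
P=D^2-2\mu\frac{y_x}yD+\mu\frac{y_x^2}{y^2}-3q,\qquad Q=3yD,\qquad K=3DP^{-1}y .
\]
As $P$ has order $2<n$, (H2) holds. As $K$ has order $-1$, (H1) and (H4) will follow from Lemma \ref{hol} for $D$ and for $D_t$.

We first check condition (b) of that lemma. For $\cD=D_t$ take $c=(y,y_x)$ and $z=(x,t,f,f_x,f_{xx},\dots)$. This system is triangular.

For $\cD=D$ take $c=q$, and let $z$ consist of $x,t,f$ and the pairs $\mathbf y_j=D_t^j(y,y_x)$. On $\mathbf y_0$ the vector fields are combinations of
\[
\xi_0=y_x\partial_y+(\mu y_x^2/y-3)\partial_{y_x},\qquad\xi_1=y\partial_{y_x}.
\]
For $\mu=0$ these lie in the six-dimensional algebra of affine fields. For $\mu=\frac34$ they span a three-dimensional algebra together with $[\xi_1,\xi_0]=y\partial_y+\frac12y_x\partial_{y_x}$.

Because $q_t=y_x$, the $\mathbf y_j$-component of each field, for $j\ge1$, has a special form. It is the Jacobian of the $\mathbf y_0$-component applied to $\mathbf y_j$, plus a function of $\mathbf y_0,\dots,\mathbf y_{j-1}$. Brackets preserve this form. The fields with zero $\mathbf y_0$-component are therefore triangular. They form a solvable ideal of codimension at most $6<8$, which proves (b).

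For condition (a), put
\[
\Lambda=e_{12}+e_{23}+\lambda e_{31},\qquad\Gamma=e_{21}+e_{32}+\lambda^{-1}e_{13},\qquad h_j=e_{jj}-\tfrac13I .
\]
The three terms of $\Lambda$ have distinct eigenvalues under $\ad h_j$, and they generate $\fsl_3$ when $\lambda\ne0$. The same is true of $\Gamma$. By Lemma \ref{gen},
\begin{equation}
\text{each of the pairs }\ \Lambda,\ \lambda h_j\ \text{ and }\ \Gamma,\ \lambda^{-1}h_j\ \text{ generates }\fa.\label{pairs}
\end{equation}

Now let $\mu=\frac34$. In terms of the eigenfunctions $\psi$ of \cite{R}, the columns of $\Psi$ are $e^{-t/(2\lambda)}(\psi,\psi_x,\psi_{xx}-\frac32q\psi)^\top$. Then
\[
U=\Lambda+\tfrac32q(e_{21}+e_{32}),\qquad V=y(e_{21}+e_{32})+\lambda^{-1}(I+\mathbf a\mathbf b^\top/y),
\]
where $\mathbf a=(y,\frac12y_x,\theta)^\top$, $\mathbf b=(\theta,-\frac12y_x,y)^\top$ and $\theta=\frac{y_x^2}{8y}-\frac32$.

The algebra generated by the values of $U$ contains $[\Lambda,e_{21}+e_{32}]=e_{11}-e_{33}$. So it contains the eigencomponents $e=e_{12}+e_{23}$ and $\lambda e_{31}$ of $\Lambda$, and also $[e,[e,\lambda e_{31}]]=-3\lambda h_2$. By analyticity in $c$, the span of the values of $V$ includes those at $y_x=0$, where
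\[
V=y\Gamma+\frac3{2\lambda}h_2+\frac9{4\lambda y}e_{31}.
\]
So (\ref{pairs}) gives (H1) and (H4).

Let $J=D^3-3qD-\frac32q_x$. Expansion gives $P\,(yD-\frac12y_x)=yJ$ as operators. Therefore $KJ=3DyD-\frac32Dy_x$, and
\[
KJ-(KJ)^*=-3y_xD-\tfrac32y_{xx}=J_t .
\]
This is (H3).

For $\pi=\Pi_{13}$, (\ref{Pi}) gives $\pi_x=\Pi_{23}-\Pi_{12}$ and $\pi_{xx}-3q\pi=-3\Pi_{22}$. Hence
\begin{gather*}
P(\pi_t)-Q(\pi)=\tr(\Sigma\Pi_t)+3y_x\pi-3y\pi_x,\\
\Sigma=-3e_{22}+\frac{3y_x}{2y}(e_{21}-e_{32})+\frac{3y_x^2}{4y^2}e_{31}.
\end{gather*}
Since $\Sigma\mathbf a=0$ and $\mathbf b^\top\Sigma=0$, we have $[\Sigma,V]=3y(e_{32}-e_{21})-3y_xe_{31}$. So $P(\pi_t)-Q(\pi)=\eps\tr(\Sigma V_\lambda)=3\eps/\lambda^2$. As $P(y)=-3$, (H5) holds with
\[
\eta=\Pi_{13}+\eps tf_t/\lambda^2 .
\]

\subsection{The associated Novikov equation}
Let $\mu=0$. The columns of $\Psi$ are $e^{-2t/\lambda}(\psi,\psi_x,\psi_{xx})^\top$, and
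\[
U=\Lambda+3qe_{32},\qquad V=y\Gamma+y_x(e_{31}-\lambda^{-1}e_{12})-3\lambda^{-1}h_1 .
\]
The element $[\Lambda,e_{32}]=e_{22}-e_{33}$ splits $\Lambda$ into the eigencomponents $e_{23}$ and $S=e_{12}+\lambda e_{31}$. Moreover $[S,[S,e_{23}]]=-3\lambda h_1$. So (\ref{pairs}) gives (H1) and (H4).

Let $J=D^3-12qD-6q_x$. Then $P\,(yD-2y_x)=yJ+9D$ as operators. Therefore $KJ=3DyD-6Dy_x-27DP^{-1}D$, and
\[
KJ-(KJ)^*=-12y_xD-6y_{xx}=J_t .
\]
This is (H3).

For $\pi=\tr(S\Pi)$, (\ref{Pi}) gives
\[
\pi_x=\Pi_{31}-\lambda\Pi_{12},\qquad\pi_{xx}-3q\pi=3\lambda\Pi_{11}+\eps,\qquad\lambda(\Pi_{11})_t=y\pi_x-y_x\pi+2\eps/\lambda .
\]
Hence $P(\pi_t)-Q(\pi)=6\eps/\lambda$. Again $P(y)=-3$, so (H5) holds with
\[
\eta=\lambda\Pi_{13}+\Pi_{21}+2\eps tf_t/\lambda .
\]

\section{Equations with a Lax pair of arbitrary order}
Let $n,k\ge2$ be coprime, and consider
\[
L_t=[B,L],\qquad L=D^n+q_{n-2}D^{n-2}+\dots+q_0,\qquad B=(L^{k/n})_+ .
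\]
In the potential form, $q_{n-2}=f_x$ and $f_t=n\res L^{k/n}$, where $\res$ is the coefficient of $D^{-1}$. Here $P=1$, so (H2) holds. Let $\Psi$ be the Wronskian matrix of $n$ solutions $\psi_j$ of $L(\psi)=\lambda\psi$, $\psi_t=B(\psi)$. Then
\[
U=\Lambda-\sum_{j=0}^{n-2}q_je_{n,j+1},\qquad\Lambda=\sum_{i=1}^{n-1}e_{i,i+1}+\lambda e_{n1}.
\]
The trace of $V$ has zero $x$-derivative, so it equals its value $\tr\Lambda^k=0$ at $q=0$.

\emph{Condition (H1).} Use Lemma \ref{hol} with $c=q$ and $z=(x,t)$ or $(x,t,f)$. Let $\mathfrak l$ be the algebra generated by the values of $U$. Suppose that $\mathfrak l$ contains $e_{i+1,j}$ for all $j\le i$, as it does for $i=n-1$. Then it contains $[\Lambda,e_{i+1,i}]=e_{ii}-e_{i+1,i+1}$. So it contains $e_{i,i+1}$, the component of $\Lambda$ of eigenvalue $2$, and also $e_{ij}=[e_{i,i+1},e_{i+1,j}]$ for $j<i$. By descending induction, $\mathfrak l$ contains $\fsl_n\otimes1$ and $\lambda e_{n1}$. Hence $\mathfrak l=\fa$.

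\emph{Condition (H4).} Give $D$ weight $1$ and $q_j$ weight $n-j\ge2$, and put $\Delta=\mathrm{diag}(1,D,\dots,D^{n-2})$. All entries of $\Delta K\Delta^{-1}$ have weight $k$. So $\Delta K\Delta^{-1}=K_0D^k+(\text{order}\le k-2)$ with constant $K_0$.

To find $K_0$, linearise at $L=D^n$ in the direction $e^xg(D)$, where $\deg g\le n-2$. This shows that $K_0$ is multiplication of $g(z)$ by $(z+1)^k-z^k$ modulo $(z+1)^n-z^n$. The latter polynomial has the simple roots $z=1/(\omega-1)$, where $\omega^n=1$ and $\omega\neq1$. So $K_0$ is diagonalisable, with eigenvalues $(\omega^k-1)/(\omega-1)^k$. These are nonzero by coprimality, and Lemma \ref{lead}(a) applies.

\emph{Condition (H5).} We adapt the standard construction of additional symmetries \cite{OS,Dickey95}. Let $\phi_j$ be the entries of the last column of $\Psi^{-1}$. They satisfy $L^*(\phi_j)=\lambda\phi_j$ and $\phi_{j,t}=-B^*(\phi_j)$. Variation of constants gives $\sum_j\psi_jD^{-1}\phi_j=(L-\lambda)^{-1}$.

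Let $\chi_j$ be the entries of the first row of $\Pi\Psi$, so that $L(\chi_j)=\lambda\chi_j+\eps\psi_j$ and $\chi_{j,t}=B(\chi_j)$. Put
\[
Y=\sum_j\chi_jD^{-1}\phi_j,\qquad Z=\frac knL^{k/n-1}(L-\lambda)^{-1}.
\]
By (\ref{tail}), $[L,Y]_-=\eps(L-\lambda)^{-1}$ and $Y_t=[B,Y]_-$. The variation
\[
\dot L=[L,Y]_+=[L,Y]-\eps(L-\lambda)^{-1}
\]
changes $L^{k/n}$ by $[L^{k/n},Y]-\eps Z$. So $\dot B=[B,Y]_+-\eps Z_+$, and
\[
\dot L_t-[B,\dot L]-[\dot B,L]=\big[L,\,Y_t-[B,Y]+\dot B\big]=\eps[Z_+,L].
\]
Now $[Z_+,L]$ is a finite linear combination of Gelfand--Dickey flows, and so it is a local symmetry \cite{Dickey}. Therefore the coefficients of
\[
\eta=[L,Y]_+-\eps t[Z_+,L]
\]
form a GS.

In the potential form the $f$-component is $n\res(Y-\eps tZ)$. This follows from $\res[L^{k/n},Y]=(\res Y)_t$ and the fact that the flow $[Z_+,L]$ acts on $f$ by $n\res Z$.

The coefficients of $[L,Y]_+$ involve at most $n-1$ derivatives of $\chi_j$, so they have the form $\tr(S\Pi)$. Also $\res Y=\Pi_{1n}$, and the coefficient of $D^{n-2}$ in $[L,Y]_+$ is
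\begin{equation}
n(\Pi_{1n})_x=n(\Pi_{2n}-\Pi_{1,n-1}).\label{top}
\end{equation}
Hence $S\ne0$ for every $\lambda$.

\emph{Condition (H3).} The first Gelfand--Dickey Hamiltonian operator $J$ sends the column with entries $\res(D^jY)$ to the coefficients of $[L,Y]_+$. It is a differential operator, and our equation is Hamiltonian with respect to it \cite{Dickey}. Any Hamiltonian evolution system satisfies $J_t=KJ+JK^*$ \cite[Chapter 7]{Olver}. For $\eps=0$ we have
\[
\tr(\Pi\,\partial U/\partial q_j)=-\Pi_{j+1,n}=-\res(D^jY).
\]
So the required nonvanishing follows from (\ref{top}). This completes the proof of Theorem \ref{list}.

\section{Conclusion}
The lists of essential GSs in \cite{R} are complete for all seven equations. Higher derivatives and further spectral values produce only the combinations (\ref{answer}). This also settles the larger computations which could not be finished there. The numbers four and nine are instances of $n^2=\dim\fsl_n+1$, and this count is attained for every $n\ge2$.

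The classification is modulo local symmetries, and it concerns analytic characteristics whose nonlocal variables come from the Lax pair. Some questions remain open:
\begin{itemize}
\item Gelfand--Dickey equations with $\gcd(n,k)>1$, for which $K_0$ is singular.
\item Lax pairs in other simple Lie algebras $\mathfrak g$, where we expect $\dim\mathfrak g+1$ essential GSs.
\item Characteristics which also depend on the potentials of higher conservation laws.
\item Equations with three or more independent variables.
\end{itemize}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{hol}]
Let $\cD h=0$. If $\cD^jc$ were the highest derivative of $c$ occurring in $h$, with $j\ge0$, then $\cD h$ would depend on $\cD^{j+1}c$. So $h$ depends only on $\Psi$ and on $z_1,\dots,z_m$, for some $m$ as in (b).

For $a\in\fa$ let $\hat a$ be the field with $\hat a\Psi=a\Psi$. For each constant $c$, the field $\sum_{j\le m}Z_j\partial_{z_j}+\widehat{W}$ annihilates $h$. These fields generate a subalgebra $\mathfrak l\subset\mathfrak z\oplus\hat\fa$, where $\mathfrak z$ is the algebra in (b). By (a), $\mathfrak l$ projects onto both summands. Hence $\mathfrak l\cap\hat\fa$ is an ideal of $\hat\fa$, and $\hat\fa/(\mathfrak l\cap\hat\fa)$ is a quotient of $\mathfrak z$. If this quotient were nonzero, then $\mathfrak z$ would map onto $\fsl_n$, contrary to (b). So $\hat\fa\subset\mathfrak l$, and $h$ does not depend on $\Psi$.

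Triangular fields form a solvable algebra, by induction on $m$. Indeed, the kernel of the projection to $z_1,\dots,z_{m-1}$ consists of fields $(\alpha z_m+\beta)\partial_{z_m}$, and its derived algebra is abelian.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gen}]
Let $\mathfrak l$ be the subalgebra. Its image under evaluation at $\lambda_i$ and $\lambda_j$, for $i\neq j$, is either $\fsl_n\oplus\fsl_n$ or the graph of an automorphism. In the second case all traces $\tr(ab)$ agree at $\lambda_i$ and $\lambda_j$, so they cannot generate $A$. A subalgebra of a sum of simple Lie algebras which maps onto every pair of summands is the whole sum. So $\mathfrak l$ maps onto $\fsl_n^{\oplus s}$, and therefore contains a Levi subalgebra of $\fa$.

By Malcev's theorem we may assume that $\mathfrak l\supset\fsl_n\otimes1$, after an inner automorphism, which preserves traces. Then $\mathfrak l=\fsl_n\otimes A_1$ for a unital subalgebra $A_1\subset A$. As $A_1$ contains all the traces, $A_1=A$.
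\end{proof}

\begin{proof}[Proof of Lemma \ref{lead}]
(a) The series $\Delta N\Delta^*=N_0D^j+N_1D^{j-1}+\cdots$ satisfies (\ref{noe}) with $K$ replaced by $\Delta K\Delta^{-1}$. For a matrix $b$ put $\Phi(b)=K_0b+(-1)^kbK_0^\top$. Since $k\ge2$, the coefficients of $D^{j+k}$ and $D^{j+k-1}$ give
\[
\Phi(N_0)=0,\qquad\Phi(N_1)+kK_0N_{0,x}=0 .
\]
The map $\Phi$ is diagonalisable and commutes with left multiplication by $K_0$. So $K_0N_{0,x}$ lies in both the kernel and the image of $\Phi$, and must vanish. Hence $N_{0,x}=0$, and $N_0$ is local by (H1).

(b) Take $\Delta=I$. The leading term of (\ref{noe}) gives $N_{0,t}=0$.
\end{proof}

\end{document}
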